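\documentclass[a4paper,leqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\FF}{\mathcal F}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\reg}{\operatorname{reg}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}

\begin{document}

\title[A converse to the isovariant Borsuk--Ulam theorem]{A converse to the isovariant Borsuk--Ulam theorem for all finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we study the existence of isovariant maps between representations $V$ and $W$ of a finite group $G$. The Borsuk--Ulam theorem imposes inequalities on the fixed point dimensions of $W-V$. We prove that these inequalities produce an isovariant map $V\to W\oplus U$, where $U$ depends only on $G$. The summand $U$ cannot be omitted in general. A converse was known earlier, by work of Nagasaki, for abelian $p$-groups and a few other groups.

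We prove the corresponding theorem for equivariant topological embeddings. As an application, we characterize the finite groups which satisfy the isovariant Borsuk--Ulam theorem by a positivity condition on permutation characters.
\end{abstract}

\maketitle

\section{Introduction}
An equivariant map $f$ is called isovariant if $x$ and $f(x)$ have the same isotropy group for every $x$. These maps were introduced by Palais \cite{Pal60}, and they play a central role in the classification of group actions on manifolds. Their existence is difficult to decide even for linear actions, since an isovariant map has to avoid a whole arrangement of subspaces in a way that is compatible across the strata.

Let $V$ and $W$ be representations of a finite group $G$, and write
$$d(H)=\dim W^H-\dim V^H \qquad (H\leq G).$$
Wasserman \cite{Was91} observed that the Borsuk--Ulam theorem obstructs isovariant maps $V\to W$. If such a map exists, then
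\begin{equation}\label{cond}\tag{C}
d(H)\geq d(K)\quad\mbox{whenever $H$ is normal of prime index in $K\leq G$.}
\end{equation}
For solvable $G$ this gives the isovariant Borsuk--Ulam theorem, which states that $\dim V-\dim V^G\leq \dim W-\dim W^G$.

Nagasaki \cite{Nag05,Nag06} posed the converse problem: do these inequalities, with the evident requirement on isotropy groups, guarantee an isovariant map? In \cite{Nag06} he proved that they do for abelian $p$-groups and for cyclic groups of order $p^nq^m$ or $pqr$. The literal converse fails for some dihedral groups (Example \ref{dihedral}). To our knowledge, no converse of any form was available for a general finite group, or even for a general cyclic group. The existence theorems for manifolds, such as those of \cite{Sch06} and \cite{KK25}, are of a different kind: they deform an equivariant homotopy equivalence or degree one map under a gap hypothesis.

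In this paper, we solve the converse problem for every finite group, up to an error which does not depend on $V$ and $W$. There is a parallel in the work of Basu and Ghosh \cite{BG19} on the Bredon cohomology of $C_{pq}$. They show that the cohomology group of a point in grading $\alpha$ depends only on the fixed point dimensions of $\alpha$. Their method reduces to proper subgroups through the cofibre sequences $S(V)_+\to S^0\to S^V$, and disposes of the remaining terms by playing the primes $p$ and $q$ against each other. Our proof also uses reduction to proper subgroups and coprimality, for maps of spaces in place of cohomology classes.

\subsection{Existence of isovariant maps}
The main result is the following (Theorem \ref{main}).

\begin{thma}
{\it For every finite group $G$ there is a representation $U$ with the following property. If $V$ and $W$ are any representations satisfying \eqref{cond}, then there is an isovariant map $V\to W\oplus U$.}
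\end{thma}

Thus, apart from a bounded error, the Borsuk--Ulam theorem for groups of prime order accounts for every obstruction. For example, suppose that $W$ contains each non-trivial irreducible representation. Then Theorem A determines the least $m$ for which there is an isovariant map $nV\to mW$, up to an additive constant depending only on $G$ (Corollary \ref{rate}).

Injective equivariant maps are isovariant, and we deduce Theorem A from a statement about these (Theorem \ref{main}).

\begin{thmb}
{\it For every finite group $G$ there is a representation $U$ with the following property. If $V$ and $W$ satisfy \eqref{cond} and $d(H)\geq 0$ for all $H\leq G$, then there is an equivariant topological embedding $V\to W\oplus U$.}
\end{thmb}

Both hypotheses are necessary for an embedding $V\to W$. Theorem B applies, in particular, to any two representations with the same fixed point dimensions. This is in contrast with the smooth case, where the derivative at the origin makes $V$ a subrepresentation of the target. It is also in contrast with the case of homeomorphisms, since equivariantly homeomorphic representations of a group of odd order are isomorphic (\cite{HP82}, \cite{MR88}).

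The proof is an induction on the order of $G$, in three steps. The constituents of $V$ which factor through a $p$-group are cancelled against constituents of $W$, after replacing them by Galois conjugates. For the remaining part $V''$, coprimality in the Burnside ring gives maps from all the spheres $S(nV'')$ to a single sphere without fixed points. Over this sphere we patch the embeddings known for proper subgroups. An ordinary partition of unity would multiply the dimension of the target by the number of patches. The main new point (Proposition \ref{patch}) is to let the partition of unity distribute the $n$ copies of $V''$ among the patches, which costs only a bounded number of dimensions.

We do not determine the groups for which $U$ can be taken to be zero, so that form of Nagasaki's question remains open. We also make no attempt to minimize $U$.

\subsection{Borsuk--Ulam groups}
A group is called a Borsuk--Ulam group if $\dim V-\dim V^G\leq \dim W-\dim W^G$ holds for every isovariant map $V\to W$. Sufficient conditions for a non-solvable group to have this property were given by Wasserman \cite{Was91} and by Nagasaki and Ushitaki \cite{NU12}. Theorem A yields a condition which is necessary as well (Theorem \ref{bug}).

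\begin{thmc}
{\it A finite group $G$ is a Borsuk--Ulam group if and only if $\reg_G-1$ is a linear combination, with non-negative rational coefficients, of the characters $\Ind_H^G1-\Ind_K^G1$, where $H$ is normal of prime index in $K\leq G$.}
\end{thmc}

The property is therefore decidable for a given group by linear programming. We also show that Nagasaki's isovariant Borsuk--Ulam constant of a non-trivial finite group is a computable rational number.

\subsection{Organization of the paper}
Section \ref{prelim} contains the necessary conditions and the results that we quote. In Section \ref{fam}, we introduce families of embeddings and treat the representations of $p$-groups. In Section \ref{spheres}, we construct the maps between representation spheres. These are combined in Section \ref{exist} to prove Theorems A and B. The applications, including Theorem C, are in Section \ref{appl}.

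\mbox{ }\\
{\bf Notation.} The group $G$ is always finite. Representations are finite dimensional and orthogonal, and $\dim$ is the real dimension. We write $S(V)$ for the unit sphere of $V$ and $\reg_G$ for the regular character. For a prime $p$, $O^p(G)$ is the smallest normal subgroup of $G$ whose quotient is a $p$-group.

\section{Preliminaries}\label{prelim}
In this section, we derive the necessary conditions and state the two results from the literature on which the proofs rest.

\subsection{Isovariant maps and embeddings}
\begin{defn}
A \emph{$G$-embedding} $f:V\to W$ of representations is an injective continuous $G$-map such that $f(tv)=tf(v)$ for all $t\geq 0$.
\end{defn}

A $G$-embedding is proper, so it is a homeomorphism onto a closed subset. It is also isovariant. Projecting away from a trivial summand of the target does not change isotropy groups, so it preserves isovariance. The first part of the next Proposition is from \cite{Was91}.

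\begin{prop}\label{nec}
a) If there is an isovariant map $V\to W$, then \eqref{cond} holds.\\
b) If there is an injective continuous $G$-map $V\to W$, then in addition $d(H)\geq 0$ for all $H$.
\end{prop}

\begin{proof}
Let $H$ be normal of prime index in $K$. An isovariant map sends $V^H\setminus V^K$ into $W^H\setminus W^K$. By projecting and normalizing, we obtain a $K/H$-map between the unit spheres of the orthogonal complements of $V^K$ in $V^H$ and of $W^K$ in $W^H$. The group $K/H$ acts freely on both spheres, so the Borsuk--Ulam theorem gives $\dim V^H-\dim V^K\leq \dim W^H-\dim W^K$. This proves a). For b), apply invariance of domain to $V^H\to W^H$.
\end{proof}

The following example shows that Theorem A needs the summand $U$. To our knowledge, this behaviour of dihedral groups was first noticed by Nagasaki.

\begin{example}\label{dihedral}
Let $G$ be dihedral of order $10$, generated by a rotation $a$ and a reflection $b$. Let $V_k$ be the plane on which $a$ acts by rotation through $2\pi k/5$. The representations $V_1$ and $V_2$ have the same fixed point dimensions and the same isotropy groups. In $S(V_1)$ there is an arc with free interior joining the mirror of $b$ to the mirror of $ab$. An isovariant map $V_1\to V_2$ would send its interior into one chamber, having these two mirrors as walls. The mirrors of $b$ and $ab$ are not adjacent in $V_2$, so no such map exists.
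\end{example}

\subsection{The Burnside ring}
Let $A(G)$ be the Burnside ring of $G$. For $K\leq G$, the ring homomorphism $\phi_K:A(G)\to\Z$ sends a finite $G$-set to the number of its $K$-fixed points. We use the following part of Dress's description of the prime ideals of $A(G)$.

\begin{thm}[\cite{Dre69}]\label{dress}
If $p$ is a prime and $\phi_K(x)\equiv\phi_G(x)\pmod p$ for all $x\in A(G)$, then $O^p(K)=O^p(G)$.
\end{thm}

\subsection{Embeddings of manifolds}
We also use the classical embedding theorem in codimension at least three. It combines Stallings' theorem on embeddings up to homotopy (in relative form, \cite{Hod68}) with the theorem of Browder, Casson, Haefliger, Sullivan and Wall. We refer to \cite{Hae68} and \cite[Section 11]{Wal99}, and also to \cite[Theorem 7]{Ped75} for closed topological manifolds.

\begin{thm}\label{pl}
Let $M$ and $Q$ be compact PL manifolds of dimensions $a$ and $b$, with $b-a\geq 3$. Let $f:(M,\partial M)\to (Q,\partial Q)$ be a map whose restriction to $\partial M$ (possibly empty) is a PL embedding. If $f:M\to Q$ is $(2a-b+1)$-connected, then $f$ is homotopic relative to $\partial M$ to a PL embedding.
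\end{thm}

\section{Families of embeddings}\label{fam}
In this section, we set up the statement which will be carried through the induction. It asks for embeddings of all multiples of a representation, varying continuously with the multiple. We then verify it for Galois conjugate representations of $p$-groups.

Regard $\R^0\subset\R^1\subset\R^2\subset\cdots$ in the usual way. For a real number $s\geq 0$, put $sV=V\otimes\R^{\lfloor s\rfloor}$. For an integer $n\geq 0$, the set
$$D_n(V)=\{(s,v)\in[0,n]\times nV \mid v\in sV\}=\bigcup_{m=0}^n\,[m,n]\times mV$$
is closed in $[0,n]\times nV$.

\begin{defn}\label{order}
We write $V\preceq W$ if there is a representation $U$ with the following property. For every $n$ there are $G$-embeddings
$$f_s:sV\to sW\oplus U\qquad(0\leq s\leq n)$$
such that $(s,v)\mapsto f_s(v)$ is a continuous map $D_n(V)\to nW\oplus U$.
\end{defn}

The essential requirement is that $U$ does not depend on $n$. For a fixed integer $c\geq 0$, splitting off the first $c$ coordinates identifies $(s+c)W$ with $cW\oplus sW$ for all $s$ at once. So it is enough to construct families with target $(s+c)W\oplus U$.

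\begin{prop}\label{formal}
a) The relation $\preceq$ is transitive, is preserved by direct sums, and holds when $V$ is a subrepresentation of $W$.\\
b) It is preserved by pulling back along group homomorphisms, and by induction from subgroups.
\end{prop}

\begin{proof}
For transitivity, use the composites
$$sV\to sW\oplus U\to sW'\oplus U'\oplus U.$$
For induction, write $\Ind_K^GV$ as the space of $K$-equivariant functions $G\to V$, and apply $f_s$ to the values of these functions. The other statements are immediate.
\end{proof}

The next Proposition is the only place where Theorem \ref{pl} is used.

\begin{prop}\label{cyclic}
Let $C$ be a cyclic group, $L$ a faithful one-dimensional complex representation of $C$, and $k$ an integer prime to $|C|$. Then $L\preceq L^k$, where $L^k$ is the $k$-th tensor power.
\end{prop}

\begin{proof}
We may assume that $C\neq 1$. For $m\geq 1$, consider the lens spaces
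$$P_m=S(mL)/C,\qquad N_m=S((m+3)L^k)/C,$$
of dimensions $2m-1$ and $2m+5$. We triangulate the spheres as joins of polygons, so that the inclusions $P_m\subset P_{m+1}$ and $N_m\subset N_{m+1}$ are PL.

The group $C$ acts freely on $S(mL)$, and $S((m+3)L^k)$ is $(2m+4)$-connected. Hence there is a $C$-map between these spheres. It is $(2m-1)$-connected, and so is the induced map $P_m\to N_m$. By Theorem \ref{pl}, the latter is homotopic to a PL embedding. Lifting the homotopy, we obtain a $C$-map
$$e_m:S(mL)\to S((m+3)L^k).$$
It is injective on the set of orbits and on each orbit, and so it is injective.

By connectivity again, $e_m$ and the restriction of $e_{m+1}$ are $C$-homotopic as maps $S(mL)\to S((m+4)L^k)$. Such a homotopy gives a map $P_m\times I\to N_{m+1}\times I$ which is a PL embedding on the boundary. This map is $(2m-1)$-connected, and the two dimensions are $2m$ and $2m+8$. So Theorem \ref{pl} deforms it to an embedding relative to the boundary. Lifting once more, we obtain an injective $C$-map
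$$(E,\eta):S(mL)\times I\to S((m+4)L^k)\times I$$
which sends $(v,0)$ to $(e_m(v),0)$ and $(v,1)$ to $(e_{m+1}(v),1)$.

For $0\leq\theta<1$, $v\in S(mL)$ and $t\geq 0$, define
$$f_{m+\theta}(tv)=t\,\big(E(v,\theta),\ \eta(v,\theta)-\theta\big)\in (m+4)L^k\oplus\R.$$
For $s<1$ we have $sL=0$, and we put $f_s=0$. Each $f_s$ is a $C$-embedding. The map $f_m$ is the cone on $(e_m,0)$, and the formula for $f_{m+\theta}$ at $\theta=1$ gives the restriction of $f_{m+1}$ to $mL$. The family is therefore continuous on each of the closed sets $[m,m+1]\times mL$, and hence on $D_n(L)$. Its target is $(s+4)L^k\oplus\R$, as required.
\end{proof}

We say that an irreducible complex representation of $G$ is of \emph{prime type} if it is non-trivial and factors through $G/O^p(G)$ for some prime $p$. We identify complex representations with their characters. Galois conjugate representations have the same fixed point dimensions, since these dimensions are rational averages of character values.

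\begin{prop}\label{prime}
Let $\chi$ be of prime type.\\
a) If $\chi'$ is a Galois conjugate of $\chi$, then $\chi\preceq\chi'$.\\
b) There are subgroups $H\leq H'$, with $H$ normal of prime index in $H'$, and positive integers $c_{\chi'}$, such that for every complex representation $E$
$$\dim E^H-\dim E^{H'}=\sum_{\chi'}c_{\chi'}\langle E,\chi'\rangle.$$
Here $\chi'$ runs over the Galois conjugates of $\chi$.
\end{prop}

\begin{proof}
Irreducible representations of $p$-groups are monomial. So $\chi=\Ind_K^G\lambda$ for a subgroup $K$ and a linear character $\lambda$ of $K$ of order $p^a$. We have $a\geq 1$, as $\chi$ does not contain the trivial representation. The Galois conjugates of $\chi$ are exactly the characters $\Ind_K^G\lambda^k$ with $k$ prime to $p$. Now a) follows from Proposition \ref{cyclic} for the group $\lambda(K)$, together with Proposition \ref{formal} b).

For b), let $H=\ker\lambda$, and let $H'/H$ be the subgroup of order $p$ in the cyclic group $K/H$. The characters of $K/H$ which are non-trivial on $H'/H$ are the $\lambda^k$ with $k\in(\Z/p^a)^\times$. Decomposing $E^H$ under $K/H$ and using Frobenius reciprocity, we get
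$$\dim E^H-\dim E^{H'}=2\sum_{k\in(\Z/p^a)^\times}\langle E,\Ind_K^G\lambda^k\rangle.$$
This proves b).
\end{proof}

\section{Maps between representation spheres}\label{spheres}
In this section, we treat the representations that have no constituent which is trivial or of prime type. We show that their unit spheres all map to one sphere without fixed points. Results of this kind go back to Conner and Floyd \cite{CF59} and Bartsch \cite{Bar92}, and this class of representations appears in the work of Laitinen and Morimoto \cite{LM98}. We give a complete proof of the form that we need.

Let $\FF$ be the set of subgroups of $G$ which do not contain $O^p(G)$ for any prime $p$. All members of $\FF$ are proper subgroups.

\begin{prop}\label{burn}
There is an element $x\in A(G)$ with $\phi_G(x)=1$ and $\phi_K(x)=0$ for all $K\in\FF$.
\end{prop}

\begin{proof}
Let $J=\bigcap_{K\in\FF}\ker\phi_K$. If the ideal $\phi_G(J)$ is not all of $\Z$, it lies in $p\Z$ for some prime $p$. Then the prime ideal $\phi_G^{-1}(p\Z)$ contains the finite intersection $J$, so it contains $\ker\phi_K$ for some $K\in\FF$. Applying this to the elements $y-\phi_K(y)$, we find that $\phi_G(y)\equiv\phi_K(y)\pmod p$ for all $y\in A(G)$. By Theorem \ref{dress}, $K$ contains $O^p(G)$, a contradiction.
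\end{proof}

Next, we realize $x$ by a map of spaces. Let $\overline{\C[G/H]}$ be the orthogonal complement of the trivial summand in $\C[G/H]$, and put
$$U_0=\bigoplus_{H\neq G}\overline{\C[G/H]}\otimes\C^4 .$$
We have $U_0^G=0$. For every proper subgroup $K$, the space $S(U_0^K)$ is a non-empty sphere of odd dimension.

\begin{prop}\label{self}
There is a $G$-map $\varphi:S(U_0)\to S(U_0)$ whose restriction $\varphi^K$ to $S(U_0^K)$ is null-homotopic for every $K\in\FF$.
\end{prop}

\begin{proof}
Take $x$ as in Proposition \ref{burn}. Since $\phi_G(1-x)=0$, we may write $1-x=\sum_{H\neq G}n_H[G/H]$. For each $H$, choose a disjoint union $\Sigma_H\subset\R^3$ of finitely many points and closed surfaces with Euler characteristic $n_H$. Let
$$M=\coprod_{H\neq G}G/H\times\Sigma_H.$$
Then $\chi(M^K)=\phi_K(1-x)=1$ for $K\in\FF$. Let $u_{gH}$ be the unit vector in the direction of the projection of $gH$ to $\overline{\C[G/H]}$. The formula
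$$(gH,\sigma)\mapsto u_{gH}\otimes\frac{(1,\sigma)}{|(1,\sigma)|}$$
embeds $M$ smoothly and equivariantly in $S(U_0)$.

Let $T$ be a closed invariant tubular neighbourhood of $M$. Choose a smooth invariant function $h$ on $S(U_0)$ which has $0$ as a regular value and satisfies $T=\{h\leq 0\}$. Define
$$\varphi(z)=\frac{h(z)z+\nabla h(z)}{|h(z)z+\nabla h(z)|}.$$
The two summands are orthogonal and never vanish together, so $\varphi$ is a well-defined $G$-map.

Fix $K\in\FF$ and let $S=S(U_0^K)$. Along $S$ the vector $\nabla h$ is tangent to $S$, so $\varphi^K$ is given by the same formula applied to $h|_S$. A small perturbation of $h|_S$ away from its zero set makes it a Morse function. This changes neither the homotopy class of $\varphi^K$ nor the set $T^K=\{h|_S\leq 0\}$.

The fixed points of $-\varphi^K$ are now the critical points $z$ with $h(z)<0$. At such a point, the identity minus the derivative of $-\varphi^K$ is $|h(z)|^{-1}$ times the Hessian of $h|_S$. Hence the fixed point index is $(-1)^i$, where $i$ is the Morse index of $z$. By Morse theory, the sum of these indices is $\chi(T^K)=\chi(M^K)=1$. On the other hand, $S$ has odd dimension, so the Lefschetz number of $-\varphi^K$ is $1-\deg\varphi^K$. It follows that $\deg\varphi^K=0$, and $\varphi^K$ is null-homotopic.
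\end{proof}

\begin{prop}\label{compress}
If $V^{O^p(G)}=0$ for every prime $p$, then there is a $G$-map $S(nV)\to S(U_0)$ for every $n$.
\end{prop}

\begin{proof}
The sphere $S(nV)$ is a finite $G$-CW complex whose cells are of the form $G/K\times D^j$ with $K\in\FF$. We construct the map one cell at a time. The $0$-cells can be mapped because $S(U_0^K)\neq\emptyset$. Suppose that $c$ is defined on a subcomplex, and that $G/K\times D^j$ is the next cell, with $j\geq 1$. The attaching map followed by $c$ is a map $S^{j-1}\to S(U_0^K)$. Its composite with $\varphi^K$ is null-homotopic by Proposition \ref{self}. Therefore $\varphi\circ c$ extends over the cell. We replace $c$ by this extension and continue.
\end{proof}

\begin{remark}
For $G=C_{pq}$ we have $\FF=\{1\}$, and we may take $x=1-a[G/C_p]-b[G/C_q]$ with $aq+bp=1$. The same coprimality makes the maps and extensions of Mackey functors vanish in \cite[Section 3]{BG19}. In terms of the cofibre sequence $S(U_0)_+\to S^0\to S^{U_0}$, Proposition \ref{compress} implies that the Euler class of $U_0$ vanishes on $S(nV)$ for all $n$ at once.
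\end{remark}

\section{Patching and the existence theorem}\label{exist}
In this section, we pass from proper subgroups to $G$ and prove the main theorem.

We need two devices from linear algebra. For $s\geq 0$, let $\Pi_s$ be the diagonal matrix whose $i$-th entry is $\min\{1,\max\{0,s+1-i\}\}$. It depends continuously on $s$, and its $i$-th entry is non-zero exactly when $i\leq\lceil s\rceil$. In particular, its image lies in $\R^{\lfloor s\rfloor+1}$.

We call a real matrix \emph{generic} if all its minors, of all sizes, are non-zero. Such matrices exist in every shape. If we retain at least $m$ rows of a generic matrix and scale them by non-zero numbers, the result is injective on every coordinate subspace of dimension at most $m$. This way of recovering a vector with known small support is familiar from coding theory. A real matrix acts on $V\otimes\R^n$ through the second factor, and this action commutes with $G$.

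\begin{prop}\label{patch}
Let $V$ and $W$ be representations of $G$. Suppose that\\
(1) for every $n$ there is a $G$-map $S(nV)\to S(U_0)$, and\\
(2) $V\preceq W$ holds after restriction to every proper subgroup of $G$.\\
Then $V\preceq W$.
\end{prop}

\begin{proof}
We begin with the choices that are independent of $n$. The space $X=S(U_0)$ is compact and has no fixed points. So it is covered by finitely many invariant open sets $O_1,\dots,O_r$ admitting $G$-maps $\pi_j:O_j\to G/H_j$, where each $H_j$ is a proper subgroup. Choose an invariant partition of unity $t_1,\dots,t_r$ with supports in the $O_j$. Choose also continuous invariant functions $\tau_j:X\to[0,1]$, with support in $O_j$, such that $\tau_j=1$ wherever $t_j\neq 0$. Every representation of $H_j$ is contained in the restriction of a representation of $G$. Hence a single representation $U$ of $G$ serves in Definition \ref{order} for all the $H_j$.

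Now fix $n\geq 1$ and a $G$-map $c:S(nV)\to X$. By (2), there are continuous families of $H_j$-embeddings
$$f^j_s:sV\to sW\oplus U\qquad(0\leq s\leq n+1).$$
For $z\in O_j$ with $\pi_j(z)=gH_j$, put $f^j_{s,z}=g\circ f^j_s\circ g^{-1}$. This does not depend on the choice of $g$. It is injective, it depends continuously on $(s,z)$, and it satisfies $f^j_{s,gz}(gv)=gf^j_{s,z}(v)$ for all $g\in G$. Let $A_1,\dots,A_r$ be $n\times n$ matrices which, placed one above the other, form a generic $rn\times n$ matrix. Let $B$ be a generic $(n+r)\times r(n+1)$ matrix.

Let $0\leq s\leq n$, and let $v\in sV$ be a unit vector. Put
$$z=c(v),\qquad s_j=s\,t_j(z),\qquad v_j=\Pi_{s_j}A_jv\in(s_j+1)V.$$
Define
$$(w_j,u_j)=\tau_j(z)\,f^j_{s_j+1,\,z}(v_j)\in(s_j+1)W\oplus U,$$
where the right side is understood to be $0$ if $z\notin O_j$. These vectors depend continuously and equivariantly on $(s,v)$. Regard $w=(w_1,\dots,w_r)$ as an element of $W\otimes\R^{r(n+1)}$, and set
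$$F_s(v)=\big(z,\ u_1,\dots,u_r,\ \Pi_{s+r}Bw\big)\in U_0\oplus rU\oplus(s+r+1)W.$$
We extend $F_s$ to $sV$ by $F_s(tv)=tF_s(v)$ for $t\geq 0$. The pairs $(s,v)\in D_n(V)$ with $|v|=1$ form a compact set, on which $F$ is bounded. So the extension is continuous on $D_n(V)$.

It remains to prove that $F_s$ is injective for each $s$. We recover $tv$ from $F_s(tv)$ as follows. The first component is $tz$, and $|z|=1$, so it determines $t$. If $t>0$, it also determines $z$, and hence the numbers $s_j$.

Since $\sum_js_j=s$, we have
$$\sum_{j=1}^r(\lfloor s_j\rfloor+1)\leq\lfloor s\rfloor+r.$$
Thus $w$ lies in $W\otimes Y$, for a coordinate subspace $Y$ of dimension at most $\lfloor s\rfloor+r$ which is determined by $s$ and $z$. The matrix $\Pi_{s+r}B$ retains $\lceil s\rceil+r$ rows of $B$, so it is injective on $Y$. Therefore we know $w$, and with it every pair $(w_j,u_j)$.

If $t_j(z)>0$, then $\tau_j(z)=1$, and the injectivity of $f^j_{s_j+1,z}$ determines $v_j$. If $t_j(z)=0$, then $v_j=0$. Finally, the matrices $\Pi_{s_j}A_j$ together retain $\sum_j\lceil s_j\rceil\geq\lfloor s\rfloor$ rows of a generic matrix. Hence $v_1,\dots,v_r$ determine $v\in V\otimes\R^{\lfloor s\rfloor}$.

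The maps $F_s$ are therefore $G$-embeddings. Since $r$, $U$ and $U_0$ do not depend on $n$, we conclude that $V\preceq W$.
\end{proof}

We now carry out the induction.

\begin{prop}\label{multiples}
Let $V$ and $W$ be complex representations of $G$ which satisfy \eqref{cond}, and suppose that $d(H)\geq 0$ for all $H$. Then $V\preceq W$.
\end{prop}

\begin{proof}
We use induction on $|G|$. For the trivial group, $V$ is isomorphic to a subspace of $W$.

In general, choose one representative in each Galois conjugacy class of representations of prime type. Form $V'$ and $W'$ from $V$ and $W$ by replacing each constituent of prime type with its representative. This does not change the function $d$. By Propositions \ref{prime} a) and \ref{formal}, we have $V\preceq V'$ and $W'\preceq W$. So it suffices to prove that $V'\preceq W'$.

Let $\chi$ be one of the representatives, and take $H$ and $H'$ as in Proposition \ref{prime} b). No other conjugate of $\chi$ occurs in $V'$ or $W'$, so
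$$c_\chi\big(\langle W',\chi\rangle-\langle V',\chi\rangle\big)=d(H)-d(H')\geq 0.$$
Thus $\chi$ occurs in $W'$ at least as often as in $V'$. The same holds for the trivial representation, since $d(G)\geq 0$. Let $E$ be the sum of the constituents of $V'$ which are trivial or of prime type. Then
$$V'=E\oplus V'',\qquad W'\cong E\oplus W'',$$
and $(V'')^{O^p(G)}=0$ for every prime $p$.

The pair $(V'',W'')$ again has the function $d$, so the hypotheses hold for its restriction to every subgroup. By induction, it satisfies condition (2) of Proposition \ref{patch}. By Proposition \ref{compress}, it satisfies condition (1). Hence $V''\preceq W''$, and adding $E$ gives $V'\preceq W'$.
\end{proof}

At this point the additional summand depends on the pair $(V,W)$. A finiteness argument removes this dependence.

\begin{thm}\label{main}
For every finite group $G$ there is a representation $U$ such that the following hold for all representations $V$ and $W$ satisfying \eqref{cond}.\\
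a) There is an isovariant map $V\to W\oplus U$.\\
b) If $d(H)\geq 0$ for all $H\leq G$, there is a $G$-embedding $V\to W\oplus U$.
\end{thm}

\begin{proof}
We start with b). Record a pair $(V,W)$ by the multiplicities of the irreducible real representations in $V$ and in $W$. The pairs satisfying the hypotheses of b) are then the non-negative integer solutions of a finite system of homogeneous linear inequalities with integer coefficients. By Gordan's lemma, they form a finitely generated monoid. Let $(V_1,W_1),\dots,(V_l,W_l)$ be generators.

The representations $2V_i$ and $2W_i$ admit complex structures, so $2V_i\preceq 2W_i$ by Proposition \ref{multiples}. Hence there is a representation $U_i$ such that, for every $n$, we have $G$-embeddings
$$nV_i\subset\lceil n/2\rceil(2V_i)\to\lceil n/2\rceil(2W_i)\oplus U_i\subset nW_i\oplus W_i\oplus U_i.$$
Put $U=\bigoplus_i(W_i\oplus U_i)$. Every pair as in b) is isomorphic to $(\bigoplus_in_iV_i,\ \bigoplus_in_iW_i)$ for some $n_i\geq 0$. The direct sum of the embeddings above is a $G$-embedding $V\to W\oplus U$.

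For a), replace $W$ by $W\oplus\R^j$ with trivial action on $\R^j$. This adds the constant $j$ to $d$, so \eqref{cond} is preserved and $d\geq 0$ for large $j$. By b), there is a $G$-embedding $V\to W\oplus\R^j\oplus U$. Projecting away from $\R^j$ gives the required isovariant map.
\end{proof}

\begin{remark}
If $V$ and $W$ have rational characters, Galois conjugates occur in each of them with equal multiplicities. The passage to $V'$ and $W'$ in Proposition \ref{multiples} is then unnecessary, and $V''$ and $W''$ again have rational characters. For such representations, the proof does not need Theorem \ref{pl}.
\end{remark}

\section{Applications}\label{appl}
In this section, we use Theorem \ref{main} to solve some extremal problems for isovariant maps. We assume that $G\neq 1$.

\subsection{Maps between multiples}
Let $W$ contain every non-trivial irreducible representation of $G$. Then $\dim W^H>\dim W^K$ whenever $H$ is a proper subgroup of $K$. Define
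$$\rho(V,W)=\max\ \frac{\dim V^H-\dim V^K}{\dim W^H-\dim W^K},$$
the maximum being taken over the pairs with $H$ normal of prime index in $K$.

\begin{cor}\label{rate}
There is a constant $c$, depending only on $G$, with the following property. For $W$ as above, any $V$ and any $n$, the least $m$ for which there is an isovariant map $nV\to mW$ satisfies
$$n\rho(V,W)\leq m\leq n\rho(V,W)+c.$$
\end{cor}

\begin{proof}
The lower bound is Proposition \ref{nec}. The pair $(nV,\lceil n\rho(V,W)\rceil W)$ satisfies \eqref{cond}, so Theorem \ref{main} applies to it. The non-trivial part of $U$ is contained in $c'W$, where $c'$ is the largest multiplicity occurring in $U$. Take $c=c'+1$.
\end{proof}

The next example shows that the inequality $d(H)\geq d(K)$ may fail badly for subgroups which are not normal.

\begin{example}
Let $G=A_5$. Let $V$ be the irreducible representation of dimension $4$, and let $W$ be the sum of irreducible representations of dimensions $3$ and $5$. The fixed point dimensions are listed in Table \ref{a5-tab}.

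\begin{table}[ht]
\begin{tabular}{|c||c|c|c|c|c|c|c|c|c|}
\hline
$H$ & $1$ & $C_2$ & $C_3$ & $C_5$ & $C_2\times C_2$ & $S_3$ & $D_{10}$ & $A_4$ & $A_5$\\
\hline
$\dim V^H$ & $4$ & $2$ & $2$ & $0$ & $1$ & $1$ & $0$ & $1$ & $0$\\
\hline
$\dim W^H$ & $8$ & $4$ & $2$ & $2$ & $2$ & $1$ & $1$ & $0$ & $0$\\
\hline
$d(H)$ & $4$ & $2$ & $0$ & $2$ & $1$ & $0$ & $1$ & $-1$ & $0$\\
\hline
\end{tabular}
\vspace{.2cm}
\caption{Fixed point dimensions for $G=A_5$.}
\label{a5-tab}
\end{table}

Up to conjugacy, the normal inclusions of prime index are those of $1$ in $C_2$, $C_3$ and $C_5$, together with $C_2<C_2\times C_2<A_4$, $C_3<S_3$ and $C_5<D_{10}$. So \eqref{cond} holds, and there are isovariant maps $nV\to nW\oplus U$ for all $n$. We may assume that $U^G=0$. The $A_4$-fixed subspace of the source has dimension $n$, while that of the target has bounded dimension. There is no isovariant map $nV\to nW$ for any $n\geq 1$, because $A_4$ is an isotropy group of $V$ and not of $nW$.
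\end{example}

\subsection{The isovariant Borsuk--Ulam constant}
Write $\delta(V)=\dim V-\dim V^G$. Following Nagasaki \cite{NagC}, let $c_G$ be the supremum of the numbers $c$ such that $c\,\delta(V)\leq\delta(W)$ for every isovariant map $V\to W$. We have $c_G\leq 1$, with equality exactly when $G$ is a Borsuk--Ulam group.

\begin{thm}\label{bug}
a) The constant $c_G$ is the minimum of $\delta(W)/\delta(V)$ over the pairs which satisfy \eqref{cond} and have $\delta(V)>0$. It is a rational number, computable from the fixed point dimensions of the irreducible representations.\\
b) The group $G$ is a Borsuk--Ulam group if and only if
$$\reg_G-1=\sum_{(H,K)}a_{H,K}\big(\Ind_H^G1-\Ind_K^G1\big)$$
for some rational numbers $a_{H,K}\geq 0$. The sum is over the pairs with $H$ normal of prime index in $K$.
\end{thm}

\begin{proof}
The pairs satisfying \eqref{cond} form a finitely generated monoid, and $\delta$ is additive and non-negative. Hence the minimum $\mu$ in a) is attained at a generator $(V,W)$. It is the value of a linear program whose coefficients are fixed point dimensions of irreducible representations. Proposition \ref{nec} gives $c_G\geq\mu$. Conversely, Theorem \ref{main} provides isovariant maps $nV\to nW\oplus U$, so that
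$$c_G\,n\,\delta(V)\leq n\,\delta(W)+\delta(U)$$
for all $n$. Dividing by $n$ and letting $n\to\infty$, we get $c_G\leq\mu$. This proves a).

For $\alpha=W-V\in RO(G)$, we have $d(H)=\langle\alpha,\Ind_H^G1\rangle$ and $\delta(W)-\delta(V)=\langle\alpha,\reg_G-1\rangle$. By a), $G$ is therefore a Borsuk--Ulam group if and only if the inequalities
$$\langle\alpha,\Ind_H^G1-\Ind_K^G1\rangle\geq 0$$
for all the pairs $(H,K)$ imply $\langle\alpha,\reg_G-1\rangle\geq 0$. By homogeneity, we may let $\alpha$ range over $RO(G)\otimes\Q$. The character pairing on this rational vector space is non-degenerate, so b) follows from Farkas' lemma.
\end{proof}

\begin{remark}
The sufficiency of the condition in b) uses only Proposition \ref{nec}, and it is the principle behind the criteria in \cite{Was91} and \cite{NU12}. The new statement is its necessity. For a finite group, every instance of the isovariant Borsuk--Ulam theorem that holds for all representations is thus a formal consequence of the case of groups of prime order.
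\end{remark}

\end{document}
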